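\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\SG{{\mathfrak S}}
\def\Beta{{\rm B}}
\def\Re{\mathop{\rm Re}}

\begin{document}

\title{Hankel hyperdeterminants and a short proof of Selberg's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hankel hyperdeterminants of the moments of the Jacobi weight
$x^{a-1}(1-x)^{b-1}$ are given by a product formula, equivalent to
Selberg's integral. We prove this formula in about a page, assuming only
Euler's beta integral. When $a+b$ is held fixed, the hyperdeterminant is a
polynomial in $a$. Half of its linear factors divide every term of its
expansion, and a reflection supplies the other half. The remaining scalar is
found at $b=1$. The Laguerre and Hermite cases follow as limits, and Aomoto's
integral and Dyson's constant term are obtained in a few more lines.
\end{abstract}

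\section{Introduction}

Hankel determinants of moments have been written as multiple integrals since
the time of Heine, and for the classical weights they factor completely.
Determinants also have an analogue for arrays with an even number of indices,
which goes back to Cayley \cite{Cay}. The two subjects were brought together by
Luque and Thibon \cite{LT1}. They extended Heine's integral to Hankel arrays
with $2k$ indices, and deduced from Selberg's integral \cite{Sel} the value of
every such hyperdeterminant for the moments of the Jacobi weight.

This evaluation therefore rests on a proof of Selberg's formula, of which
there are many (see the survey \cite{FW}). Those of Aomoto \cite{Ao} and
Anderson \cite{An} are usually counted as the simplest. Others work with an
equivalent constant term identity \cite{GLXZ,KNPV}. Selberg's own argument was
put in hyperdeterminantal form in Appendix A of \cite{LT1} and in \cite{LT2},
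where it is also given a new ending based on Dyson's identity.

In this article, we shall evaluate the hyperdeterminant without using any of
these results. The idea is to move the parameters $a,b$ of the weight along a
line $a+b=s$. The denominators of the moments $(a)_m/(a+b)_m$ are then
constants, so that we are dealing with a polynomial in one variable. Its degree
is evident, and all its factors can be seen at once. The whole proof is
contained in Section \ref{proof}. It uses no auxiliary family of integrals, no
integration by parts, and no constant term identity.

Our starting point is Selberg's argument. The lower bound (\ref{bound}) and the
use of the reflection $x\mapsto1-x$ are his, and the rescaling
(\ref{scale}) is the classical device for finding the constant in his formula
(see \cite{Meh}, chapter 17). The restriction to the line $a+b=s$, which makes
the rest of his argument unnecessary, appears to be new. A detailed comparison
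is given in the Appendix.

\section{Hankel hyperdeterminants}

Let $n$ and $k$ be positive integers, and write $K=k(n-1)$ throughout. The
Hankel hyperdeterminant of order $2k$ and dimension $n$ of a sequence
$c=(c_m)_{m\ge0}$ is
\begin{equation}
D_n^{(k)}(c)=\frac1{n!}\sum_{\sigma_1,\ldots,\sigma_{2k}\in\SG_n}
\epsilon(\sigma_1)\cdots\epsilon(\sigma_{2k})
\prod_{i=1}^n c_{\sigma_1(i)+\cdots+\sigma_{2k}(i)-2k}\,,
\end{equation}
where $\epsilon$ denotes the sign. Let
\[
\Delta(x)=\prod_{i<j}(x_j-x_i)
=\sum_{\sigma\in\SG_n}\epsilon(\sigma)\prod_{i=1}^nx_i^{\sigma(i)-1},
\qquad
\Delta(x)^{2k}=\sum_\alpha d_\alpha\,x_1^{\alpha_1}\cdots x_n^{\alpha_n}.
\]
Multiplying together $2k$ copies of the alternating sum shows, as in
\cite{LT1}, that
\begin{equation}\label{expand}
n!\,D_n^{(k)}(c)=\sum_\alpha d_\alpha\,c_{\alpha_1}\cdots c_{\alpha_n}\,.
\end{equation}
Every exponent vector occurring here satisfies $\alpha_1+\cdots+\alpha_n=nK$.

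Write $(a)_m=a(a+1)\cdots(a+m-1)$. The theorem to be proved is the following.
{\it For all $n,k\ge1$ and all complex $a,b$ with $(a+b)_{2K}\ne0$, the
hyperdeterminant of the sequence $c_m=(a)_m/(a+b)_m$, $0\le m\le 2K$, is}
\begin{equation}\label{main}
D_n^{(k)}(c)=\frac1{n!}\prod_{j=0}^{n-1}
\frac{(a)_{jk}\,(b)_{jk}\,(jk+k)!}{(a+b)_{K+jk}\;k!}\,.
\end{equation}
The condition on $a+b$ only says that the entries of the array are defined.

For $\Re a>0$ and $\Re b>0$, Euler's beta integral shows that the $c_m$ are the
moments of $x^{a-1}(1-x)^{b-1}dx/\Beta(a,b)$ on $[0,1]$. Multiplying the two
sides of (\ref{main}) by $n!\,\Beta(a,b)^n$ and using (\ref{expand}), we get
respectively
\begin{align}
S_n(a,b)&=\int_{[0,1]^n}\Delta(x)^{2k}\prod_{i=1}^n
x_i^{a-1}(1-x_i)^{b-1}dx_i\,,\label{S}\\
T_n(a,b)&=\prod_{j=0}^{n-1}
\frac{\Gamma(a+jk)\,\Gamma(b+jk)\,(jk+k)!}{\Gamma(a+b+K+jk)\;k!}\,.\label{T}
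\end{align}
Thus (\ref{main}) is Selberg's formula $S_n=T_n$. Since both sides of
(\ref{main}) are rational in $a$ and $b$, it is enough to prove that $S_n=T_n$
for real $a,b>0$ with $a+b>1$.

For example, when $n=2$ and $k=1$, formula (\ref{main}) gives
$c_2-c_1^2=ab/[(a+b)^2(a+b+1)]$, the variance of the beta distribution.

\section{The Jacobi moments}\label{proof}

\subsection{The line $a+b=s$}\label{line}

Fix $s>0$ and put $b=s-a$. By (\ref{expand}), $n!\,D_n^{(k)}(c)$ is equal to
\begin{equation}\label{F}
F(a)=\sum_\alpha d_\alpha\,
\frac{(a)_{\alpha_1}\cdots(a)_{\alpha_n}}{(s)_{\alpha_1}\cdots(s)_{\alpha_n}}\,,
\end{equation}
a polynomial in $a$ of degree at most $nK$.

Each term of this sum is divisible by
\[
P(a)=\prod_{j=0}^{n-1}(a)_{jk}\,,\qquad \deg P=nK/2\,.
\]
Indeed, take $\alpha$ with $d_\alpha\neq0$, and number the variables so that
$\alpha_1\le\cdots\le\alpha_n$. The polynomial $\Delta(x)^{2k}$ is a multiple of
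$\Delta(x_1,\ldots,x_{j+1})^{2k}$, which is homogeneous of degree $kj(j+1)$.
Therefore
\begin{equation}\label{bound}
\alpha_{j+1}\ge\frac{\alpha_1+\cdots+\alpha_{j+1}}{j+1}\ge jk\,,
\end{equation}
and $(a)_{jk}$ divides $(a)_{\alpha_{j+1}}$.

The substitution $x_i\mapsto1-x_i$ in (\ref{S}) gives $F(a)=F(s-a)$ for
$0<a<s$, hence for all $a$. So $P(s-a)$ also divides $F(a)$. The roots of
$P(a)$ are at most $0$ and those of $P(s-a)$ are at least $s$, so these two
divisors are coprime. Their degrees add up to $nK$, whence
\begin{equation}\label{factor}
F(a)=C\,P(a)\,P(s-a)
\end{equation}
with $C$ independent of $a$. The right-hand side of (\ref{main}) is also a
constant multiple of $P(a)P(s-a)$, and this constant is not zero. Hence, for
$a,b>0$, {\it the ratio $S_n(a,b)/T_n(a,b)$ depends only on $a+b$}.

\subsection{The point $b=1$}\label{point}

Each line $a+b=s>1$ contains a point with $a>0$ and $b=1$. It remains to check
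that $S_n(a,1)=T_n(a,1)$, which we do by induction on $n$. For $n=1$, both $S_1$
and $T_1$ are the beta function.

For $n\ge2$, the integral $S_n(a,1)$ is $n$ times its part where $x_n$ is the
largest variable. Setting there $x_n=t$ and $x_i=ty_i$ for $i<n$, we find
\begin{equation}\label{scale}
S_n(a,1)=n\int_0^1t^{n(a+K)-1}dt\cdot S_{n-1}(a,2k+1)
=\frac{S_{n-1}(a,2k+1)}{a+K}\,.
\end{equation}
On the other hand, with $u_j=(jk)!\,(jk+k)!/[k!\,\Gamma(a+1+K+jk)]$, definition
(\ref{T}) reads
\[
T_n(a,1)=\prod_{j=0}^{n-1}\Gamma(a+jk)\,u_j\,,\qquad
T_{n-1}(a,2k+1)=\prod_{j=1}^{n-1}\Gamma(a+jk-k)\,u_j\,.
\]
The quotient of these products is $\Gamma(a+K)\,u_0=1/(a+K)$, as in
(\ref{scale}). By induction, $S_{n-1}(a,2k+1)=T_{n-1}(a,2k+1)$. So
$S_n(a,1)=T_n(a,1)$, and (\ref{main}) is proved.

\section{Examples involving the classical weights}

We now recover from (\ref{main}) the related evaluations of \cite{LT1}. By
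(\ref{expand}), replacing $c_m$ by $\lambda\rho^mc_m$ multiplies $D_n^{(k)}(c)$
by $\lambda^n\rho^{nK}$. Likewise, moving a measure by $x\mapsto\rho x+\tau$
multiplies the hyperdeterminant of its moments by $\rho^{nK}$. This covers the
Jacobi weight on any interval.

\subsection{Combinatorial numbers}

The Hilbert sequence $1/(m+1)$ is the case $a=b=1$. With $\rho=4$, the central
binomial coefficients correspond to $(a,b)=(\frac12,\frac12)$ and the Catalan
numbers to $(\frac12,\frac32)$. Shifted sequences are included, since
$c_{m+r}=c_r\,(a+r)_m/(a+r+b)_m$.

\subsection{Laguerre and Hermite}

As $b\to\infty$, we have $b^mc_m\to(a)_m$, the moments of the normalized
Laguerre weight. Multiplying (\ref{main}) by $b^{nK}$ and passing to the limit
gives
\begin{equation}
D_n^{(k)}\bigl((a)_m\bigr)=\frac1{n!}\prod_{j=0}^{n-1}
\frac{(a)_{jk}\,(jk+k)!}{k!}\,.
\end{equation}

For $a=b$, the variable $\sqrt{2a}\,(2x-1)$ has vanishing odd moments, and its
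moment of order $2m$ is $(2a)^m(\frac12)_m/(a+\frac12)_m$. As $a\to\infty$, these
tend to the moments $g_m$ of the standard Gaussian. Here
$\rho^{nK}=(8a)^{nK/2}$, while
$\prod_j(a)_{jk}^2/(2a)_{K+jk}\sim(8a)^{-nK/2}$. Thus
\begin{equation}
D_n^{(k)}(g)=\frac1{n!}\prod_{j=0}^{n-1}\frac{(jk+k)!}{k!}\,.
\end{equation}

\subsection{Inverse factorials}

By (\ref{F}), the coefficient of $a^{nK}$ in $F(a)$ is $n!$ times the
hyperdeterminant of the sequence $1/(s)_m$. Reading it from (\ref{main}), we
obtain
\begin{equation}
D_n^{(k)}\Bigl(\frac1{(s)_m}\Bigr)=\frac{(-1)^{nK/2}}{n!}\prod_{j=0}^{n-1}
\frac{(jk+k)!}{(s)_{K+jk}\;k!}\,.
\end{equation}
The case $s=1$ is derived in \cite{LT1} by means of Jack polynomials.

\section{Related integrals and constant terms}

Nothing in this section is needed for (\ref{main}). The first two parts use the
vanishing of $(-K)_m$ for $m>K$, a specialization taken from \cite{LT2}.

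\subsection{Aomoto's integral}

Keep $s>0$ fixed and $b=s-a$. Let $\mu$ be the linear map sending
$x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ to
$\prod_i(a)_{\alpha_i}/(s)_{\alpha_i}$. If $y_i=1-x_i$, then $\mu$ sends
$y_1^{\alpha_1}\cdots y_n^{\alpha_n}$ to
$\prod_i(b)_{\alpha_i}/(s)_{\alpha_i}$. This follows from the beta integral for
$0<a<s$, and so holds for all $a$. For $1\le r\le n$, consider
\[
F_r(a)=\mu\bigl(x_1\cdots x_r\,\Delta(x)^{2k}\bigr)
=\mu\bigl((1-y_1)\cdots(1-y_r)\,\Delta(y)^{2k}\bigr),
\]
a polynomial of degree at most $nK+r$.

When $j\ge n-r$, any $j+1$ of the variables include one of $x_1,\ldots,x_r$. For
these $j$ and the monomials of the first expression, (\ref{bound}) improves to
$\alpha_{j+1}\ge jk+1$. The monomials of the second expression still satisfy
(\ref{bound}). Arguing as in Section \ref{line}, we get
\[
F_r(a)=C_r\,F(a)\prod_{j=n-r}^{n-1}(a+jk)
\]
with $C_r$ independent of $a$.

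Now take $b=-K$, that is, $a=s+K$. A monomial in $y$ of degree greater than $nK$
has an exponent greater than $K$, and is killed by $\mu$. Hence
$F_r(s+K)=F(s+K)$, which is not zero by (\ref{main}). This determines $C_r$, and
gives Aomoto's formula \cite{Ao}
\begin{equation}
\frac{\mu\bigl(x_1\cdots x_r\,\Delta(x)^{2k}\bigr)}{\mu\bigl(\Delta(x)^{2k}\bigr)}
=\prod_{j=n-r}^{n-1}\frac{a+jk}{a+b+K+jk}\,.
\end{equation}

\subsection{Dyson's constant term}

At $a=-K$, only the term $\alpha=(K,\ldots,K)$ survives in (\ref{F}). As $nK$ is
even, it equals $d_{(K,\ldots,K)}\,K!^n/(s)_K^n$. We compare this with
(\ref{main}), using $(s)_{K+jk}=(s)_K(s+K)_{jk}$ and
$(-K)_{jk}=(-1)^{jk}K!/(K-jk)!$. The product telescopes, and we find
\begin{equation}
d_{(K,\ldots,K)}=(-1)^{nK/2}\,\frac{(nk)!}{k!^n}\,.
\end{equation}
Equivalently, the constant term of $\prod_{i\ne j}(1-x_i/x_j)^k$ is
$(nk)!/k!^n$. This is the equal parameter case of Dyson's identity \cite{Dy},
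which is an input in the alternative ending of \cite{LT2}.

\subsection{Complex exponents}

Hyperdeterminants only involve integer $k$. For completeness, we recall
Selberg's passage to the general case. It uses the bounded form of Carlson's
theorem: a bounded holomorphic function on $\Re z>0$ which vanishes at all
positive integers is zero (see \cite{Ti}, 5.8).

Fix $a,b>0$. Let $S(z)$ and $T(z)$ be (\ref{S}) and (\ref{T}) with $k$ replaced
by $z$, the power $\Delta^{2k}$ by $|\Delta|^{2z}$, and factorials by gamma
functions. Both are holomorphic for $\Re z>0$, and $S$ is bounded there since
$|\Delta|\le1$. In $T(z)$, the coefficients of $z$ in the arguments of the gamma
functions add up to $n(3n-1)/2$, both in the numerator and in the denominator.
The powers of $z^z$ therefore cancel in Stirling's formula, and
$T(z)=O\bigl((1+|z|)^pe^{q\Re z}\bigr)$ for some $p,q\ge0$.

The theorem applies to $(S(z)-T(z))(1+z)^{-p}e^{-qz}$, so that $S=T$. By
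analytic continuation in $a$, $b$ and $z$, the identity holds on the usual
domain of convergence \cite{FW}
\[
\Re a>0,\qquad \Re b>0,\qquad
\Re z>-\min\Bigl\{\frac1n,\frac{\Re a}{n-1},\frac{\Re b}{n-1}\Bigr\}.
\]

\section{Conclusion}

We have seen that the Jacobi hyperdeterminant yields to the most familiar method
for ordinary determinants, the identification of factors \cite{Kra}, provided
that the factors are sought on a line $a+b=s$. One inequality and one reflection
give the dependence on $a$, and one rescaling gives everything else. The same
count yields Aomoto's integral. We have not treated Kaneko's integral \cite{Ka},
on which \cite{LT1} relies for shifted sequences of orthogonal polynomials, and
it would be interesting to obtain it in a similar way.

\appendix

\section{Comparison with earlier proofs}

Selberg's proof, as presented in \cite{Meh,LT1,LT2}, is the closest to ours. It
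counts degrees in $b$ with $a$ fixed, so the denominators $(a+b)_{\alpha_i}$ have
to be cleared. Besides (\ref{bound}), the reflection and the evaluation of a
constant, it requires
\begin{enumerate}
\item a second bound $\alpha_{j+1}\le K+jk$, to find the common denominator;
\item the reduction of the sum to a product of gamma functions times a quotient
$Q(a,b)/R(b)$, with an estimate of the degree of $Q$ in $b$;
\item the deduction from $Q(a,b)/R(b)=Q(b,a)/R(a)$ that this quotient depends on
neither variable.
\end{enumerate}
Section \ref{line} replaces these three steps by the remark that (\ref{F}) has
degree at most $nK$. This leaves an unknown function of $s$ where Selberg has an
unknown constant, but at no extra cost: the rescaling which gives that constant
works for every $a$, and so determines the whole function.

Aomoto's proof \cite{Ao} introduces the integrals with the extra factors
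$x_1\cdots x_r$. It relates them by integration by parts and symmetrization,
deduces recurrences in $a$ and $b$, and ends with a separate normalization
argument. Anderson's proof \cite{An} evaluates a $(2n-1)$-fold integral over
interlacing variables in two orders. Each order relies on the Dixon--Anderson
integral, obtained from Dirichlet's integral by a nonlinear change of variables.
Section \ref{proof} needs none of this apparatus. These two proofs do have the
advantage of reaching non-integer exponents without Carlson's theorem, but such
exponents do not occur for hyperdeterminants.

Counting the roots of a polynomial in one variable is also the method of Gessel,
Lv, Xin and Zhou \cite{GLXZ} for the Morris constant term. They need Dyson's
identity, a vanishing lemma for Laurent series, and a rationality theorem to
deal with multiple roots. Multiple roots need no attention in Section
\ref{line}, because the divisibility holds term by term. The proof of K\'arolyi,
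Nagy, Petrov and Volkov \cite{KNPV} also passes through the Morris identity, and
rests on a coefficient formula of Combinatorial Nullstellensatz type.

\end{document}
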